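\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newenvironment{proof}{\noindent{\bf Proof.}}{\ $\Box$\medskip}

\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\qgot}{\mathfrak{q}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\CW}{\mathfrak{t}^*_{\geq 0}}
\newcommand{\QS}{\mathrm{Q}^{\mathrm{spin}}_K}

\begin{document}

\title{The magical inequality by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $K$ be a compact connected Lie group. Its irreducible representations
correspond to the regular coadjoint orbits that are admissible in the sense of
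Duflo \cite{du}. A singular admissible orbit may quantize to the same
representation as a regular one (see \cite{pep}), and is then called an ancestor
of the regular orbit. Paradan and Vergne \cite{PV} discovered that ancestors are
detected by a distance estimate, which they named the magical inequality. It is
the key estimate in their computation of equivariant indices of
$\mathrm{Spin}^c$ Dirac operators \cite{PV2}.

This note gives a simpler proof of that estimate, which is Theorem 4.3 of
\cite{PV}. Let $\rho$ be the half-sum of the positive roots, $\CW$ the closed
positive chamber, and $\rho^{K_\mu}$ the half-sum of the positive roots
orthogonal to $\mu$.

\begin{theo}[Paradan--Vergne]\label{theo:main}
For $\lambda\in\rho+\CW$ and $\mu\in\tgot^*$,
$$
\|\lambda-\mu\|^2\ \geq\
\frac12\sum_{\substack{\alpha>0\\ (\alpha,\mu)=0}}(\lambda,\alpha)
\ \geq\ \|\rho^{K_\mu}\|^2 .
$$
The first inequality is an equality if and only if $\mu\in\CW$ and
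$\lambda=\mu+\rho^{K_\mu}$. The second is then an equality too, and
$\lambda-\rho(\lambda)=\mu-\rho(\mu)$.
\end{theo}

In \cite{PV} the same conclusion is also stated under the sole assumption that
the second inequality is an equality. That clause is not correct as printed
(Example \ref{exam:su3}), and the argument given there treats only the first
inequality. Proposition \ref{prop:second} supplies the correct form.

The proof in \cite{PV}, the only earlier one we know, splits $\tgot^*$ along the
center of $\kgot_\mu$ and works in the shifted chamber of $[\kgot_\mu,\kgot_\mu]$,
using the positivity of scalar products of dominant elements. The case of
equality requires two more steps. One shows that the simple roots of $K_\mu$ are
simple for $K$, and then that the open chamber projects orthogonally into each of
its faces.

All these steps disappear if the condition $(\alpha,\mu)=0$ is replaced by
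$(\alpha,\mu)\leq 0$. The resulting inequality is stronger, and it is proved by
completing a square. The extra terms are positive, and there are none exactly
when $\mu$ is dominant, so the case of equality can be read off. The only input
is that $\rho$ has maximal length among the vectors
$\frac12\sum_{\alpha>0}\pm\alpha$. This fact is classical (Kostant
\cite[\S 5]{Ko}, see also Cartier \cite{Ca}), and we include its short proof.
What we add is its application to the enlarged set of roots. The whole argument
consists of Lemma \ref{lem:kostant} and Theorem \ref{theo:chain}.

For completeness we also deduce the two geometric statements of
\cite[Theorems 1.1 and 1.2]{PV}, by standard arguments close to those used there.

\begin{theo}[Paradan--Vergne]\label{theo:orbits}
Let $\Ocal$ be a regular admissible orbit and $S$ a Dixmier sheet. Every orbit
$\Pcal\in S$ satisfies $d(\Ocal,\Pcal)\geq\|\rho_S\|$, with equality if and only
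if $\Pcal$ is an ancestor of $\Ocal$.
\end{theo}

\begin{center}\bf Notations\end{center}

\begin{itemize}
\item $T\subset K$ is a maximal torus, $\tgot\subset\kgot$ are the Lie algebras,
$W$ is the Weyl group and $\epsilon$ its sign character. An invariant scalar
product identifies $\kgot$ with $\kgot^*$, and $d$ is the associated distance.
\item $\Delta\subset\tgot^*$ is the set of roots and $\Delta^+$ a positive system.
The elements of $\CW=\{\xi\in\tgot^*: (\xi,\alpha)\geq0 \text{ for all }
\alpha\in\Delta^+\}$ are called dominant. The coroot of $\alpha$ is $H_\alpha$.
\item $\Lambda$ is the weight lattice of $T$, and $\Lambda_{\geq0}=\Lambda\cap\CW$.
For $\lambda\in\rho+\Lambda_{\geq0}$, $\pi_\lambda$ is the irreducible
representation with highest weight $\lambda-\rho$.
\item For any subset $B\subset\Delta^+$ we put
$\rho_B=\frac12\sum_{\alpha\in B}\alpha$. Thus $\rho=\rho_{\Delta^+}$.
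\item For $\mu\in\tgot^*$, the positive roots of the stabilizer $K_\mu$ form the
set $\Delta_\mu^+=\{\alpha\in\Delta^+:(\alpha,\mu)=0\}$. We put
$$
\rho^{K_\mu}=\rho_{\Delta_\mu^+},\qquad
\rho(\mu)=\frac12\sum_{\alpha\in\Delta,\ (\alpha,\mu)>0}\alpha .
$$
For dominant $\mu$ these add up to $\rho$.
\end{itemize}

\section{Sheets and admissible orbits}

This section only fixes the vocabulary of \cite{PV}. Each coadjoint orbit has the
form $\Pcal=K\mu$ with $\mu\in\tgot^*$, and contains exactly one dominant element.
It is regular when $K_\mu=T$.

A \emph{Dixmier sheet} $S$ is the set of all orbits with stabilizer in a given
conjugacy class. Since the positive systems of $K_\mu$ are conjugate under
$K_\mu$, the number $\|\rho^{K_\mu}\|$ depends only on the sheet $S$ of $K\mu$.
It is written $\|\rho_S\|$, and it gives a meaning to $\|\rho^{K_\mu}\|$ for all
$\mu\in\kgot^*$. For the same reason the \emph{shift}
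$s(\Pcal)=K(\mu+\rho^{K_\mu})$ depends only on $\Pcal$.

The orbit $K\mu$ is \emph{admissible} if $\mu-\rho(\mu)\in\Lambda$. This weight
is orthogonal to the roots of $K_\mu$, so it defines a character of $K_\mu$. Let
$\qgot^\mu$ be $\kgot/\kgot_\mu$ with the invariant complex structure whose
weights are the roots $\alpha$ with $(\alpha,\mu)>0$. The spin quantization of
$K\mu$ is the virtual representation
$$
\QS(K\mu)=\mathrm{Ind}_{K_\mu}^K\Big(\big({\textstyle\bigwedge^{\rm even}}\qgot^\mu
-{\textstyle\bigwedge^{\rm odd}}\qgot^\mu\big)\otimes\mathbb{C}_{\mu-\rho(\mu)}\Big).
$$
An \emph{ancestor} of a regular admissible orbit $\Ocal$ is an admissible orbit
$\Pcal$ with $\QS(\Pcal)=\QS(\Ocal)$.

The regular admissible orbits are the $K\lambda$ with
$\lambda\in\rho+\Lambda_{\geq0}$. Indeed, if $\lambda$ is dominant, regular and
admissible, then $\rho(\lambda)=\rho$, and $\langle\lambda-\rho,H_\alpha\rangle$
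is an integer $>-1$ for every simple root $\alpha$. The converse is clear.

\section{The magical inequality}

\begin{lem}[Kostant]\label{lem:kostant}
If $\lambda\in\rho+\CW$ and $B$ is any subset of $\Delta^+$, then
$(\lambda,\rho_B)\geq\|\rho_B\|^2$.
\end{lem}

\begin{proof}
The group $W$ permutes the vectors $\frac12\sum_{\alpha>0}\pm\alpha$, and
$\rho-2\rho_B$ is one of them. Its dominant conjugate $v$ therefore satisfies
$$
\|v\|^2=\frac12\sum_{\alpha>0}\pm(\alpha,v)\leq(\rho,v)\leq\|\rho\|\,\|v\|.
$$
So $\|\rho-2\rho_B\|^2\leq\|\rho\|^2$, which expands to
$(\rho,\rho_B)\geq\|\rho_B\|^2$. Now add $(\lambda-\rho,\rho_B)\geq0$.
\end{proof}

Taking $B=\{\alpha\}$, we see that $(\lambda,\alpha)\geq\frac12\|\alpha\|^2>0$
for every positive root $\alpha$.

The next statement is Theorem \ref{theo:main} with one more term inserted.

\begin{theo}\label{theo:chain}
Let $\lambda\in\rho+\CW$ and $\mu\in\tgot^*$. Put
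$$
A=\{\alpha>0:(\alpha,\mu)=0\},\qquad B=\{\alpha>0:(\alpha,\mu)\leq0\},
$$
so that $\rho_A=\rho^{K_\mu}$. Then
\begin{equation}\label{eq:chain}
\|\lambda-\mu\|^2\ \geq\ (\lambda,\rho_B)\ \geq\ (\lambda,\rho_A)\ \geq\ \|\rho_A\|^2.
\end{equation}
We have $\|\lambda-\mu\|^2=(\lambda,\rho_A)$ if and only if $\mu$ is dominant and
$\lambda=\mu+\rho_A$. In that case the four terms are equal, and
$\lambda-\rho(\lambda)=\mu-\rho(\mu)$.
\end{theo}

\begin{proof}
Completing the square gives
\begin{equation}\label{eq:square}
\|\lambda-\mu\|^2-(\lambda,\rho_B)
=\|\lambda-\mu-\rho_B\|^2+\Big((\lambda,\rho_B)-\|\rho_B\|^2\Big)+2(-\mu,\rho_B).
\end{equation}
The three terms on the right are nonnegative, the second by the lemma and the
third by the choice of $B$. This is the first inequality of (\ref{eq:chain}). The
second holds because $A\subset B$ and $(\lambda,\alpha)>0$ for $\alpha>0$. The
third is the lemma for $A$.

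Suppose that $\|\lambda-\mu\|^2=(\lambda,\rho_A)$. Then the first two
inequalities are equalities. The second forces $B=A$, which says that $\mu$ is
dominant. The first forces $\lambda=\mu+\rho_B$, by (\ref{eq:square}).

Conversely, if $\mu$ is dominant and $\lambda=\mu+\rho_A$, the two ends of
(\ref{eq:chain}) agree, and
$\lambda-\rho(\lambda)=\mu+\rho_A-\rho=\mu-\rho(\mu)$.
\end{proof}

This completes the proof of Theorem \ref{theo:main}.

\begin{rem}\rm
The Weyl group served only to show that $\|\rho-2\rho_B\|\leq\|\rho\|$. So
(\ref{eq:chain}) and its case of equality remain true when $\Delta^+$ is replaced
by any finite family of nonzero vectors in a Euclidean space, with signs chosen
to maximize the length of their sum.
\end{rem}

We now let $\mu$ leave $\tgot^*$.

\begin{coro}\label{coro:magic}
If $\lambda\in\rho+\CW$ and $\mu\in\kgot^*$, then
$\|\lambda-\mu\|\geq\|\rho^{K_\mu}\|$. Equality holds if and only if $\mu\in\CW$
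and $\lambda=\mu+\rho^{K_\mu}$, or equivalently $\mu\in\CW$ and
$\lambda-\rho(\lambda)=\mu-\rho(\mu)$.
\end{coro}

\begin{proof}
Let $\nu$ be any point of $K\mu$ nearest to $\lambda$. Differentiating along the
orbit gives $0=(\lambda,[X,\nu])=([\nu,\lambda],X)$ for all $X\in\kgot$. So $\nu$
commutes with the regular element $\lambda$, and lies in $\tgot^*$. By
(\ref{eq:chain}),
$$
\|\lambda-\mu\|\geq\|\lambda-\nu\|\geq\|\rho^{K_\nu}\|=\|\rho^{K_\mu}\|.
$$
If the two ends agree, $\mu$ is itself a nearest point. Then $\mu\in\tgot^*$ and
Theorem \ref{theo:chain} applies. The converse is immediate, and the two
conditions are equivalent because $\rho(\mu)+\rho^{K_\mu}=\rho$ for dominant $\mu$.
\end{proof}

Since $d(K\lambda,\Pcal)=d(\lambda,\Pcal)$, this proves the inequality in Theorem
\ref{theo:orbits}.

In \cite{PV2} the estimate is used in the following form. We write $\mathbf{nTr}$
for half of the real trace, and $|b|$ for $\sqrt{-\mathrm{ad}(b)^2}$.

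\begin{coro}
Let $\lambda\in\rho+\CW$, let $b\in\kgot$ fix $\lambda$, and put $\mu=\lambda+b$.
Then $\|b\|^2\geq\frac12\mathbf{nTr}_{\kgot_\mu}|b|$. If equality holds, then
$\mu\in\CW$, $\lambda-\rho(\lambda)=\mu-\rho(\mu)$ and $s(K\mu)=K\lambda$.
\end{coro}

\begin{proof}
As $\lambda$ is regular, $b$ and $\mu$ lie in $\tgot$. On the real root plane of
$\alpha\in\Delta_\mu^+$, the operator $|b|$ is the scalar
$|(\alpha,b)|=(\alpha,\lambda)$. Hence
$\frac12\mathbf{nTr}_{\kgot_\mu}|b|=(\lambda,\rho^{K_\mu})$, and we apply Theorem
\ref{theo:chain}.
\end{proof}

It remains to discuss equality in the last inequality of (\ref{eq:chain}).

\begin{exam}\label{exam:su3}\rm
Take $K=SU(3)$, with $\|\alpha\|^2=2$, simple roots $\alpha_1,\alpha_2$ and
fundamental weights $\omega_1,\omega_2$. Let $\lambda=\rho$ and $\mu=-t\omega_1$
with $t>0$. Then $A=\{\alpha_2\}$, $B=\Delta^+$, and (\ref{eq:chain}) reads
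$$
2+2t+\tfrac23t^2\ \geq\ 2\ \geq\ \tfrac12\ \geq\ \tfrac12 .
$$
The new bound $(\lambda,\rho_B)$ is sharp as $t\to0$. The last inequality is an
equality, although $\mu$ is not dominant.
\end{exam}

The last inequality depends on $\mu$ only through $K_\mu$, so it cannot determine
$\mu$. The conclusion stated in \cite{PV} does hold for another element with the
same stabilizer, which is $\frac32\omega_1$ in the example.

\begin{prop}\label{prop:second}
Let $\lambda\in\rho+\CW$, $\mu\in\tgot^*$ and $\mu'=\lambda-\rho^{K_\mu}$. Then
$(\lambda,\rho^{K_\mu})=\|\rho^{K_\mu}\|^2$ if and only if $\mu'$ is dominant and
$K_{\mu'}=K_\mu$.
\end{prop}

\begin{proof}
The equality says that $(\mu',\rho^{K_\mu})=0$, which is clear if
$K_{\mu'}=K_\mu$. Conversely, assume it. For a simple root $\alpha$ of
$\Delta_\mu^+$ we have
$\langle\lambda,H_\alpha\rangle\geq1=\langle\rho^{K_\mu},H_\alpha\rangle$. So the
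numbers $(\mu',\alpha)$, $\alpha\in\Delta_\mu^+$, are nonnegative. Their sum is
zero, hence $\Delta_\mu^+\subset\Delta_{\mu'}^+$. Applying (\ref{eq:chain}) to
$\mu'$, we obtain
$$
(\lambda,\rho^{K_\mu})\leq(\lambda,\rho^{K_{\mu'}})\leq\|\lambda-\mu'\|^2
=\|\rho^{K_\mu}\|^2=(\lambda,\rho^{K_\mu}).
$$
Equality in the first step gives $\Delta_{\mu'}^+=\Delta_\mu^+$. Equality in the
second shows that $\mu'$ is dominant.
\end{proof}

\section{Ancestors and their representations}

The following statement finishes the proof of Theorem \ref{theo:orbits}.

\begin{theo}\label{theo:ancestors}
Let $\Ocal=K\lambda$ with $\lambda\in\rho+\Lambda_{\geq0}$, and let $\Pcal=K\mu$,
with $\mu$ dominant, belong to the sheet $S$. These conditions are equivalent:
\begin{enumerate}
\item[(a)] $d(\Ocal,\Pcal)=\|\rho_S\|$;
\item[(b)] $\lambda=\mu+\rho^{K_\mu}$;
\item[(c)] $s(\Pcal)=\Ocal$;
\item[(d)] $\Pcal$ is an ancestor of $\Ocal$.
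\end{enumerate}
\end{theo}

\begin{proof}
Under (a), Corollary \ref{coro:magic} shows that a point of $\Pcal$ nearest to
$\lambda$ is dominant, hence equal to $\mu$, and that (b) holds. Clearly (b)
implies (c). Under (c), the point $\mu+\rho^{K_\mu}$ of $\Ocal$ is at distance
$\|\rho_S\|$ from $\mu$. This is the least possible value, so (a) holds.

To treat (d), suppose $\Pcal$ admissible and let us compute the multiplicity
$m(\nu)$ of $\pi_\nu$ in $\QS(\Pcal)$. By Frobenius reciprocity, it is the
multiplicity of the trivial representation in the virtual character $F$ of
$K_\mu$ given on $T$ by
$$
F=\mathrm{Tr}\,\pi_\nu\cdot e^{\rho(\mu)-\mu}\prod_{(\alpha,\mu)>0}(1-e^{-\alpha}),
$$
where $e^\xi$ is the character of $T$ with weight $\xi$. By Weyl's character
formula for $K_\mu$, this multiplicity is the constant term of
$F\prod_{\alpha\in\Delta^+_\mu}(1-e^{-\alpha})$. By Weyl's formula for $K$, that
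product equals $\sum_{w\in W}\epsilon(w)\,e^{w\nu-\rho+\rho(\mu)-\mu}$. Therefore
$$
m(\nu)=\sum_{w\in W,\ w\nu=\mu+\rho^{K_\mu}}\epsilon(w).
$$
If this sum has a term, then $s(\Pcal)=K\nu$. As (c) implies (b), we get
$\nu=\mu+\rho^{K_\mu}$, and $w=1$ because $\nu$ is regular. Thus
\begin{equation}\label{eq:Q}
\QS(\Pcal)=
\begin{cases}
\pi_{\mu+\rho^{K_\mu}}&\text{if }\mu+\rho^{K_\mu}\in\rho+\Lambda_{\geq0},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular $\QS(\Ocal)=\pi_\lambda$, and (d) implies (b). Conversely, (b)
gives $\mu-\rho(\mu)=\lambda-\rho\in\Lambda$. So $\Pcal$ is admissible, and
(\ref{eq:Q}) gives (d).
\end{proof}

\begin{coro}
Let $\Pcal$ be admissible. If $s(\Pcal)$ is singular, then $\QS(\Pcal)=0$.
Otherwise $s(\Pcal)$ is admissible, and $\QS(\Pcal)=\QS(s(\Pcal))$ is irreducible.
\end{coro}

\begin{proof}
Write $\Pcal=K\mu$ with $\mu$ dominant. Then $\xi=\mu+\rho^{K_\mu}$ lies in
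$\rho+\Lambda$. If $\xi$ is singular, apply (\ref{eq:Q}). If $\xi$ is regular,
$\rho-\rho(\xi)$ is a sum of roots, so $K\xi$ is admissible. Now apply Theorem
\ref{theo:ancestors} with $\Ocal=K\xi$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ca} P.~Cartier, \emph{Remarks on ``Lie algebra cohomology and the
generalized Borel--Weil theorem'', by B.~Kostant}, Ann. of Math. \textbf{74}
(1961), 388--390.

\bibitem{du} M.~Duflo, \emph{Construction de repr\'esentations unitaires d'un
groupe de Lie}, in: Harmonic analysis and group representations (C.I.M.E.,
Cortona, 1980), Liguori, Naples, 1982.

\bibitem{Ko} B.~Kostant, \emph{Lie algebra cohomology and the generalized
Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem{pep} P.-E.~Paradan, \emph{Spin-quantization commutes with reduction},
arXiv:0911.1067.

\bibitem{PV} P.-E.~Paradan and M.~Vergne, \emph{Admissible coadjoint orbits for
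compact Lie groups}, arXiv:1512.02367. Statement numbers refer to the arXiv text.

\bibitem{PV2} P.-E.~Paradan and M.~Vergne, \emph{Equivariant Dirac operators and
differentiable geometric invariant theory}, arXiv:1411.7772.

\end{thebibliography}

\end{document}
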